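\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tv}{{\rm TV}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}

\title{A short proof of cutoff in nonlinear recombinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo, Labb\'e and Lacoin proved cutoff in total variation for nonlinear recombinations on the Boolean cube, in discrete and in continuous time, with bounds that hold for all dimensions and all times. We give a short, self-contained proof of these bounds at full strength. The upper bounds follow from Taylor's formula and the lower bounds from one characteristic function. In continuous time, an explicit solution of an inelastic Boltzmann equation replaces the analysis of a branching martingale and its spinal decomposition. An appendix recovers the cutoff profiles for monochromatic initial states.
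\end{abstract}

\maketitle

\section{Introduction}

The law of a Markov chain evolves by a linear rule, and in many high dimensional examples its distance to equilibrium falls from nearly $1$ to nearly $0$ within a short time window. This is known as cutoff. For nonlinear rules few examples are understood.

The basic one comes from population genetics: two parents are drawn independently from the current population, and their child copies each site from one of them, chosen by a fair coin. With $n$ sites, mixing within a time of order $\log n$ was shown by Rabani, Rabinovich and Sinclair \cite{RRS} in discrete time and by Caputo and Parisi \cite{CP} in continuous time. Caputo, Labb\'e and Lacoin \cite{CLL} then established cutoff in both settings. The theorems below are theirs, and the purpose of this note is to give simpler proofs.

\subsection{Discrete time dynamics}
Let $\Omega=\{-1,1\}^n$ and let $\pi$ be the uniform measure on $\Omega$. The collision product of two probability measures on $\Omega$ is
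\[
\mu\circ\nu=2^{-n}\sum_{A\subset[n]}\mu_A\otimes\nu_{A^c},
\]
where $[n]=\{1,\dots,n\}$ and $\mu_A$ is the marginal of $\mu$ on $A$. Put $T_0(\mu)=\mu$ and $T_{t+1}(\mu)=T_t(\mu)\circ T_t(\mu)$. Call $\mu$ \emph{balanced} if every spin has mean zero under $\mu$, and let
\[
D_n(t)=\max_{\mu\text{ balanced}}\|T_t(\mu)-\pi\|_\tv,
\qquad\text{where}\quad
\|\nu-\pi\|_\tv=\max_{B\subset\Omega}\big(\pi(B)-\nu(B)\big).
\]

\begin{theorem}[{\cite[Theorem 1.1]{CLL}}]\label{th:d}
There is a constant $c>0$ such that for all integers $n,t\ge1$, with $s=n2^{-t}$,
\[
1-2e^{-cs}\le D_n(t)\le s.
\]
\end{theorem}

At time $t=\lfloor\log_2n+\lambda\rfloor$ one has $2^{-\lambda}\le s<2^{1-\lambda}$. Hence $\limsup_nD_n(t)\to0$ as $\lambda\to\infty$, and $\liminf_nD_n(t)\to1$ as $\lambda\to-\infty$. This is cutoff at $\log_2n$ with a bounded window.

\subsection{Continuous time dynamics}
Let $S_t(\mu)$ be the solution of
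\begin{equation}\label{ode}
\frac{\rm d}{{\rm d}t}\mu_t=\mu_t\circ\mu_t-\mu_t,\qquad\mu_0=\mu.
\end{equation}
It is unique because the right side is a polynomial in $\mu_t$, and it is constructed in Section \ref{sec:frag}. Let $d_n(t)$ be the maximum of $\|S_t(\mu)-\pi\|_\tv$ over balanced $\mu$.

\begin{theorem}[{\cite[Theorem 1.3]{CLL}}]\label{th:c}
There is a constant $c>0$ such that for all $n\ge1$ and $t>0$, with $r=ne^{-t/2}$,
\[
1-2\exp\Big(-c\min\Big\{\sqrt{r\,(1\vee\log(1/t))},\,n\Big\}\Big)\le d_n(t)\le r.
\]
\end{theorem}

At time $t=2\log n+\lambda$ one has $r=e^{-\lambda/2}$. The same two limits therefore hold for $d_n(t)$, which is cutoff at $2\log n$ with a bounded window.

\subsection{Ideas of proof and comments}
We keep the outline of \cite{CLL}. The state at time $t$ is a mixture of product measures. For the upper bound, the term that is linear in their means averages to zero. For the lower bound, one starts from independent blocks, whose size in continuous time is tuned to the lower tail of a random variable $V_t$. The three estimates that carry this outline are proved differently.

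\smallskip
\emph{The upper bound.} In \cite{CLL} the remainder after the linear term is estimated twice, in $L^1$ and in $L^2$, and the two estimates are joined by a numerical inequality. We note that a one-sided bound is enough. It follows from $h''\ge h\,(\log h)''$, which holds for every smooth positive function and is familiar from the calculus of Fisher information.

\smallskip
\emph{The lower bound.} In \cite{CLL} the blocks are monochromatic, and in each time setting the fourth moment of a block's magnetization is expanded in order to apply the Paley--Zygmund inequality. We give each block a uniformly distributed bias and test with a cosine, following the classical use of characteristic functions for anticoncentration. The expectation to be bounded is then an explicit product, and one statement serves both theorems.

\smallskip
\emph{The lower tail of $V_t$.} The largest saving is here. In \cite[Section 3.2 and Appendices C, D]{CLL}, the martingale $e^{t/2}V_t$ is shown to be uniformly integrable by a change of measure along a spine. A large deviation argument is then applied to its limit, and a second one handles small $t$. We use Markov's inequality in the exact identity \eqref{exact}, and for small $t$ we count fragments. The function $(1+y)e^{-y}$ in that identity is due to Baldassarri, Marini Bettolo Marconi and Puglisi \cite{BMP}. It is the Fourier transform of their self-similar solution of the one-dimensional inelastic Maxwell model.

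\smallskip
Beyond calculus and elementary probability, the proofs of the two theorems use Gronwall's lemma, Hoeffding's inequality and the geometric law of the Yule process. No result of \cite{CLL} or \cite{BMP} is assumed.

Two later works are close to this one. Kim and Seo \cite{KS} extend the discrete time results to finite alphabets and unequal marginals by an orthonormal expansion of the density. For continuous time they refer to the branching arguments of \cite{CLL}. Zhao \cite{Z} gives cutoff profiles for more general initial states, using the martingale convergence from \cite{CLL} and the explicit law $1/\chi_3^2$ of its limit.

\section{Discrete time}

\subsection{Recombination as averaging}
For $a\in[-1,1]^n$ let
\[
\pi_a(\sigma)=\prod_{i=1}^n\frac{1+\sigma_ia_i}{2}
\]
be the product measure with mean $a$, so that $\pi_0=\pi$. Each factor of $\pi_{(a+b)/2}$ is the average of the corresponding factors of $\pi_a$ and $\pi_b$. Expanding the product gives
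\begin{equation}\label{avg}
\pi_a\circ\pi_b=\pi_{(a+b)/2}.
\end{equation}
Every $\mu$ can be written as $\mu=\bbE[\pi_\xi]$ for some random vector $\xi\in[-1,1]^n$, for instance one with law $\mu$. The measure $\mu$ is balanced exactly when $\bbE[\xi]=0$. Fix any such representation, and let $\xi(1),\xi(2),\dots$ be independent copies of $\xi$.

A \emph{weight vector} is a finite list $w=(w_1,\dots,w_N)$ of positive numbers with sum $1$. Define
\[
q^w=\sum_xw_x\,\xi(x),\qquad\mu^w=\bbE[\pi_{q^w}],\qquad V(w)=\sum_xw_x^2.
\]
Write $w*w'$ for the concatenation of $w/2$ and $w'/2$. The collision product is bilinear, so \eqref{avg} yields
\begin{equation}\label{concat}
\mu^w\circ\mu^{w'}=\mu^{w*w'}.
\end{equation}
By induction,
\begin{equation}\label{repd}
T_t(\mu)=\mu^w\quad\text{for }w=(2^{-t},\dots,2^{-t}),\quad\text{and then }V(w)=2^{-t}.
\end{equation}
The next two propositions hold for all weight vectors, so they will also apply in continuous time.

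\subsection{Upper bound for discrete time}

\begin{proposition}\label{up}
If $\bbE[\xi]=0$, then $\|\mu^w-\pi\|_\tv\le nV(w)$ for every weight vector $w$.
\end{proposition}

\begin{proof}
Fix $B\subset\Omega$ and $a\in[-1,1]^n$, and consider the polynomial $g(\theta)=\pi_{\theta a}(B)$. For each $\sigma$, the function $h(\theta)=\pi_{\theta a}(\sigma)$ is positive on $[0,1)$, where it satisfies
\[
\frac{h''}{h}=(\log h)''+\Big(\frac{h'}{h}\Big)^2\ge(\log h)''=-\sum_{i=1}^n\frac{a_i^2}{(1+\theta\sigma_ia_i)^2}.
\]
Multiply by $h$ and sum over $\sigma\in B$. The terms on the right are nonpositive, so that sum may be extended to all of $\Omega$. Since $\sigma_i=\pm1$ with probability $(1\pm\theta a_i)/2$ under $\pi_{\theta a}$, we get
\[
g''(\theta)\ge-\sum_{i=1}^n\frac{a_i^2}{2}\Big(\frac1{1+\theta a_i}+\frac1{1-\theta a_i}\Big)\ge-\frac{|a|^2}{1-\theta},
\]
where $|\cdot|$ is the Euclidean norm. By Taylor's formula,
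\[
\pi_a(B)=g(0)+g'(0)+\int_0^1(1-\theta)g''(\theta)\dd\theta\ge\pi(B)+g'(0)-|a|^2.
\]
Now put $a=q^w$ and take expectations. The term $g'(0)$ is linear in $a$, so its mean is zero. The $\xi(x)$ are independent and centered, and therefore
\[
\pi(B)-\mu^w(B)\le\bbE|q^w|^2=V(w)\,\bbE|\xi|^2\le nV(w).\qedhere
\]
\end{proof}

Together with \eqref{repd}, this proves $D_n(t)\le s$.

\subsection{Lower bound for discrete time}

\begin{proposition}\label{low}
Let $c_0=1/6144$. For all integers $n,k\ge1$ there are a centered random vector $\xi\in[-1,1]^n$ and an event $B\subset\Omega$ such that, for every weight vector $w$,
\[
\pi(B)-\mu^w(B)\ge1-3e^{-c_0n/k}-\ind_{\{V(w)<1/k\}}.
\]
\end{proposition}

\begin{proof}
Set $p=48k$, $m=\lfloor n/p\rfloor$ and $z=\sqrt{12k}$. Choose $m$ disjoint blocks of $p$ sites. Let $\xi$ be constant on each block, with independent values uniform on $[-1,1]$, and let it vanish elsewhere. With $\bar\sigma_j$ the average spin in block $j$, define
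\[
X_j=\cos(z\bar\sigma_j),\qquad B=\Big\{\sum_{j=1}^mX_j\ge\tfrac34m\Big\}.
\]
The values of $q^w$ on different blocks are independent. So the $X_j$ are independent under $\mu^w$, as they are under $\pi$.

If $a$ equals $u$ on block $j$, then under $\pi_a$ the variable $\bar\sigma_j$ has mean $u$ and variance at most $1/p$. Expanding the cosine around $zu$ gives
\begin{equation}\label{cos}
\Big|\int X_j\dd\pi_a-\cos(zu)\Big|\le\frac{z^2}{2p}=\frac18.
\end{equation}
In particular $X_j$ has mean at least $7/8$ under $\pi$.

Next we use the inequality $|\sin y|\le|y|(1+y^2/4)^{-1/2}$. For $|y|\ge2$ it holds because the right side exceeds $1$. For $|y|<2$ it follows from $|\sin y|\le|y|\cos(y/2)$ and $\cos^{-2}(y/2)=1+\tan^2(y/2)\ge1+y^2/4$. If $V(w)\ge1/k$, the value $u_j$ of $q^w$ on block $j$ therefore satisfies
\[
\bbE[\cos(zu_j)]=\prod_x\frac{\sin(zw_x)}{zw_x}\le\prod_x(1+3kw_x^2)^{-1/2}\le\big(1+3kV(w)\big)^{-1/2}\le\frac12.
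\]
By \eqref{cos}, $X_j$ then has mean at most $5/8$ under $\mu^w$.

Hoeffding's inequality \cite{H} states that a sum of $m$ independent variables with values in $[-1,1]$ exceeds its mean by $\delta m$ or more with probability at most $e^{-\delta^2m/2}$. Applied to $-X_j$ and to $X_j$ with $\delta=1/8$, it gives
\[
\pi(B^c)\le e^{-m/128},\qquad\mu^w(B)\le e^{-m/128}+\ind_{\{V(w)<1/k\}}.
\]
These bounds also hold, trivially, when $m=0$. Finally $m\ge n/(48k)-1$, so $2e^{-m/128}\le3e^{-c_0n/k}$.
\end{proof}

Taking $k=2^t$ and using \eqref{repd}, we obtain $1-D_n(t)\le3e^{-c_0s}$. A number in $[0,1]$ is at most its square root, so $1-D_n(t)\le2e^{-c_0s/2}$. This completes the proof of Theorem \ref{th:d}.

\section{Continuous time}

\subsection{Fragmentation in continuous time}\label{sec:frag}
The only change is that the weights become random, as in the classical representation of Wild and McKean \cite{W,M}. Start from $w(0)=(1)$, and let each entry, independently at rate $1$, be replaced by two entries of half its size. We write $\bP$ and $\bE$ for the law and expectation of this process, and set $V_t=V(w(t))$. The number $N_t$ of entries is a rate one Yule process, so it is geometric:
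\begin{equation}\label{yule}
\bP(N_t>k)=(1-e^{-t})^k,\qquad k=1,2,\dots
\end{equation}
Let $w'$ be an independent copy of the process $w$. For bounded $F$, conditioning on the time $t-u$ of the first split gives
\[
\bE[F(w(t))]=e^{-t}F(w(0))+\int_0^te^{-(t-u)}\,\bE[F(w(u)*w'(u))]\dd u.
\]
The integrand is continuous, since there is almost surely no split at a given time. Hence
\begin{equation}\label{back}
\frac{\rm d}{{\rm d}t}\bE[F(w(t))]=\bE[F(w(t)*w'(t))]-\bE[F(w(t))].
\end{equation}

\begin{lemma}\label{repc}
For all $t\ge0$, one has $S_t(\mu)=\bE[\mu^{w(t)}]$ and $\bE[V_t]=e^{-t/2}$.
\end{lemma}

\begin{proof}
For $F(w)=\mu^w$, the identity \eqref{concat} and bilinearity turn \eqref{back} into \eqref{ode}. For $F=V$ we have $V(w*w')=(V(w)+V(w'))/4$, and \eqref{back} reads $\frac{\rm d}{{\rm d}t}\bE[V_t]=-\frac12\bE[V_t]$.
\end{proof}

\subsection{Upper bound for continuous time}
For balanced $\mu$, Lemma \ref{repc} and Proposition \ref{up} give
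\[
\|S_t(\mu)-\pi\|_\tv\le\bE\,\|\mu^{w(t)}-\pi\|_\tv\le n\,\bE[V_t]=r.
\]

\subsection{An exact identity and the lower tail of $V_t$}

\begin{lemma}\label{lem:exact}
Let $\psi(y)=(1+y)e^{-y}$. For all $t,z\ge0$,
\begin{equation}\label{exact}
\bE\Big[\prod_x\psi\big(zw_x(t)\big)\Big]=\psi(ze^{-t/4}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{back}, the left side solves $\partial_tG(t,z)=G(t,z/2)^2-G(t,z)$ with $G(0,\cdot)=\psi$. So does the right side, because
\[
-\tfrac14y\,\psi'(y)=\tfrac14y^2e^{-y}=\psi(y/2)^2-\psi(y).
\]
Both sides lie in $[0,1]$. The supremum $\Delta(t)$ over $z$ of their absolute difference thus satisfies $\Delta(t)\le3\int_0^t\Delta(u)\dd u$, and it vanishes by Gronwall's lemma.
\end{proof}

\begin{lemma}\label{tail}
Let $t>0$ and $\kappa=e^{-t/2}\vee\log(1/t)$. For every integer $k\ge1$,
\[
\bP(V_t<1/k)\le4e^{-\kappa k/4}.
\]
\end{lemma}

\begin{proof}
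Since $\log(1+y)\ge y-y^2/2$ for $y\ge0$, the product in \eqref{exact} is at least $e^{-z^2V_t/2}$. Take $z=ke^{-t/4}$ and put $b=ke^{-t/2}$. By Markov's inequality,
\[
\bP(V_t<1/k)\le e^{b/2}\psi(b)=(1+b)e^{-b/2}\le4e^{-b/4}.
\]
This is the claim when $\kappa=e^{-t/2}$. Also $V_t\ge1/N_t$ by Cauchy--Schwarz, so \eqref{yule} gives $\bP(V_t<1/k)\le\bP(N_t>k)\le t^k$. This implies the claim when $\kappa=\log(1/t)$.
\end{proof}

\subsection{Lower bound for continuous time}
In Proposition \ref{low}, neither $\xi$ nor $B$ depends on $w$. We may therefore average over $w=w(t)$. By Lemmas \ref{repc} and \ref{tail}, for every integer $k\ge1$,
\[
1-d_n(t)\le3e^{-c_0n/k}+4e^{-\kappa k/4}.
\]
Choose $k=\lceil\sqrt{n/\kappa}\,\rceil$ and let $M=\min\{\sqrt{n\kappa},n\}$. Then $\kappa k\ge M$. Moreover $k\le2\max\{\sqrt{n/\kappa},1\}$, so $n/k\ge M/2$. It follows that $1-d_n(t)\le7e^{-c_0M/2}$. A number in $[0,1]$ is at most its cube root, so
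\[
1-d_n(t)\le2e^{-c_0M/6}.
\]
Since $n\kappa\ge r\,(1\vee\log(1/t))$, this completes the proof of Theorem \ref{th:c}.

\appendix

\section{Profiles for monochromatic initial states}

This appendix is not used above. It shows that the other two theorems of \cite{CLL} can also be proved without the martingale. Let $W$ be the reciprocal of a chi-square variable with three degrees of freedom, so that $W>0$ and $\bbE[W]=1$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{CLL}}; see also \cite{Z} for the law of $W$]\label{th:p}
Let $\mu$ give mass $1/2$ to each of the two constant configurations.
\begin{enumerate}
\item If $n\to\infty$ and $n2^{-t}\to s\in(0,\infty)$, then $\|T_t(\mu)-\pi\|_\tv\to\|\cN(0,1+s)-\cN(0,1)\|_\tv$.
\item If $t=2\log n+\lambda$ and $n\to\infty$, then
\[
\|S_t(\mu)-\pi\|_\tv\to f(\lambda):=\big\|\bbE[\cN(0,1+e^{-\lambda/2}W)]-\cN(0,1)\big\|_\tv.
\]
The function $f$ is continuous and decreasing, with limits $1$ at $-\infty$ and $0$ at $+\infty$.
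\end{enumerate}
\end{theorem}

For a real random variable $Y$, let $\Phi(Y)$ be the total variation distance between the laws of $Z+Y$ and $Z$, where $Z$ is a standard normal independent of $Y$.

\begin{lemma}\label{shift}
If $u_n\in[-1,1]$ are random and $Y_n=\sqrt n\,u_n$ converges in law to $Y$, then $\|\bbE[\pi_{(u_n,\dots,u_n)}]-\pi\|_\tv\to\Phi(Y)$.
\end{lemma}

\begin{proof}
Take $\sigma\sim\pi$ independent of $u_n$, and let $Z_n=n^{-1/2}\sum_i\sigma_i$. With $0^0=1$, put
\[
H_n=\prod_i(1+\sigma_iu_n)=\Big(1+\frac{Y_n}{\sqrt n}\Big)^{(n+\sqrt nZ_n)/2}\Big(1-\frac{Y_n}{\sqrt n}\Big)^{(n-\sqrt nZ_n)/2}.
\]
By the central limit theorem and Skorokhod's representation, we can realize $(Y_n)$ and $(Z_n)$ on the two factors of a product space so that $Y_n\to Y$ and $Z_n\to Z$ almost surely. Then $H_n\to H=e^{YZ-Y^2/2}$ almost surely. These variables are nonnegative with mean $1$, so the convergence holds in $L^1$ by Scheff\'e's lemma. Let $\bbE_1$ denote integration over the first factor. The distance in the statement is $\frac12\bbE|\bbE_1H_n-1|$, and it tends to $\frac12\bbE|\bbE_1H-1|=\Phi(Y)$.
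\end{proof}

\begin{proof}[Proof of Theorem \ref{th:p}]
Take $\xi$ with law $\mu$. Every coordinate of $q^w$ equals $u=\sum_xw_x\varepsilon_x$, where the $\varepsilon_x$ are independent fair signs. In discrete time $\sqrt n\,u$ converges in law to $\cN(0,s)$ by the central limit theorem, and Lemma \ref{shift} gives (1).

In continuous time we compare with the self-similar solution, a standard argument in kinetic theory; see \cite{BC,BL}. Both $\cos y$ and $\psi(y)$ are bounded by $1$ in absolute value for $y\ge0$, and both equal $1-y^2/2+O(y^3)$ near $0$. Hence $|\cos y-\psi(y)|\le Cy^{5/2}$. As in Lemma \ref{repc}, equation \eqref{back} gives $\bE\sum_xw_x(t)^{5/2}=e^{-(1-2^{-3/2})t}$. Comparing the products factor by factor and using \eqref{exact}, we get, for $z\ge0$,
\[
\Big|\bE\Big[\prod_x\cos\big(ze^{t/4}w_x(t)\big)\Big]-\psi(z)\Big|\le Cz^{5/2}e^{-(3/8-2^{-3/2})t}.
\]
The right side tends to $0$ as $t\to\infty$. So the characteristic function of $e^{t/4}u$ tends to $\psi(|z|)$. This is the characteristic function of a Student variable with three degrees of freedom divided by $\sqrt3$, that is, of $Y=\sqrt W\,Z'$ with $Z'$ an independent standard normal. Since $\sqrt n=e^{-\lambda/4}e^{t/4}$, Lemma \ref{shift} gives the limit $\Phi(e^{-\lambda/4}Y)=f(\lambda)$.

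From $\|\cN(y,1)-\cN(y',1)\|_\tv\le|y-y'|$ we get $|\Phi(aY)-\Phi(a'Y)|\le|a-a'|\,\bbE|Y|$. Thus $f$ is continuous and tends to $0$ at $+\infty$. The density of the normal mixture relative to $\cN(0,1)$ is even and increasing on $[0,\infty)$, so
\[
f(\lambda)=\max_{b>0}\Big\{\bbP(Z^2\le b)-\bbP\big((1+e^{-\lambda/2}W)Z^2\le b\big)\Big\}.
\]
For each $b$, the expression in braces is strictly decreasing in $\lambda$ and tends to $\bbP(Z^2\le b)$ as $\lambda\to-\infty$. Hence $f$ is decreasing and tends to $1$ at $-\infty$.
\end{proof}

\end{document}
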